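\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\scc}{\mathsf{c}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sz}{\mathsf{z}}

\begin{document}

\title{Submodularity of arrays is hard to test in fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Parnas, Ron and Rubinfeld showed in 2002 that submodularity of $n \times n$ arrays is $\epsilon$-testable with $O(\epsilon^{-1}\log^2 n)$ queries. For arrays $A \colon [n]^d \to \R$ of a fixed dimension $d>2$, the query complexity was only known to lie between $\Omega(\log n)$ and $O(n^{d-1})$. The upper bound comes from Ben-Eliezer's generic test for local properties, and was not expected to be tight.

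We show that this test is optimal for submodularity up to an additive constant in the exponent. For every $d \geq 5$ and some constant $\epsilon = \epsilon(d)$, any $\epsilon$-test makes $\Omega(n^{d-4})$ queries, even if it is adaptive and has two-sided error. Already for $d=4$, no test makes $\mathrm{poly}(\log n, 1/\epsilon)$ queries. The same bounds hold for $L^\natural$-convexity and for the diminishing returns property. The main tool is a simulation theorem: with two additional coordinates, submodularity can enforce any system of pointwise linear inequalities between functions that depend on prescribed sets of coordinates.
\end{abstract}

\section{Introduction}
A property test \cite{GGR,RS} reads a few entries of a large input and decides whether the input has a given property or is far from having it. Our terminology is standard, and is collected in Subsection \ref{subsec:notation}.

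The inputs in this paper are \emph{$[n]^d$-arrays}, that is, functions $A \colon [n]^d \to \R$, where the dimension $d$ is fixed and the width $n$ grows. Some basic properties of such arrays, including monotonicity and Lipschitz continuity, are testable with $O(\epsilon^{-1} d \log n)$ queries \cite{CS}. Submodularity behaves much like them in two dimensions. We show that it is very different in higher dimensions.

\subsection{Submodular arrays}
An array $A$ is \emph{submodular} if
\[
A(x \land y) + A(x \lor y) \leq A(x) + A(y) \qquad \text{for all } x,y \in [n]^d,
\]
where $\land$ and $\lor$ are the coordinatewise minimum and maximum. It is \emph{supermodular} if $-A$ is submodular. Submodular arrays are also called \emph{Monge arrays}, and they underlie many efficient algorithms in combinatorial optimization \cite{BKR}. It is enough to require the inequality on unit squares $\{x, x+e^i, x+e^j, x+e^i+e^j\}$ with $i \neq j$. Thus submodularity is \emph{$2$-local} in the sense of \cite{BE}: it is defined by forbidden consecutive $2 \times \dots \times 2$ patterns. Our results also cover two important subclasses.

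\begin{description}
\item[$L^\natural$-convexity] This is one of the two central notions of discrete convex analysis \cite{Murota}. It requires that $A(\lfloor \frac{x+y}{2} \rfloor) + A(\lceil \frac{x+y}{2} \rceil) \leq A(x)+A(y)$ for all $x,y$.
\item[Diminishing returns] An array has this property if it is submodular and concave along every axis-parallel line.
\end{description}

\subsection{Previous results on submodularity}
\paragraph{Fixed dimension}
Parnas, Ron and Rubinfeld \cite{PRR} introduced the problem of testing submodularity on grids. They gave a test with $O(\epsilon^{-1}\log^2 n)$ queries for $d=2$, and left higher dimensions open. Ben-Eliezer \cite{BE} proved that for $d>1$, every $2$-local property over a finite alphabet has a non-adaptive one-sided test with $O_d(\epsilon^{-1/d} n^{d-1})$ queries. This gave the first sublinear test for submodularity when $d>2$. The lower bounds in \cite{BE} concern non-adaptive tests of properties built for the purpose, and its author expected that the upper bound would not be tight for properties such as submodularity. The only lower bound for submodularity in terms of $n$ that we are aware of is $\Omega(\log n)$, inherited from monotonicity on the line \cite{Fischer}.

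\paragraph{The hypercube}
In the opposite regime, where $n=2$ and $d$ grows, Seshadhri and Vondr\'ak \cite{SV} gave a test with $2^{O(\sqrt{d}\log d)}$ queries for constant $\epsilon$. Palit and Yoshida \cite{PY} recently proved a lower bound of $2^{\Omega(\sqrt d)}$. These results do not address the dependence on $n$. Note also that on the hypercube the query complexity is subpolynomial in the size of the input.

\subsection{Our results}
Our main result determines the exponent of $n$ up to an additive constant that does not depend on the dimension.

\begin{thm}\label{thm:main}
For every $d \geq 5$ there is $\epsilon>0$ such that any $\epsilon$-test for submodularity of $[n]^d$-arrays makes $\Omega_d(n^{d-4})$ queries. This holds even for adaptive tests with two-sided error.
\end{thm}

The hard inputs are integer arrays from a finite family, so the theorem holds over a finite alphabet, where the $O(n^{d-1})$ upper bound of \cite{BE} applies. Thus a test that uses nothing but locality is within a factor of $O(n^3)$ of optimal, in every fixed dimension. In terms of the input size, the lower bound is $(n^d)^{1-4/d}$.

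In four dimensions we obtain a polynomial lower bound when $1/\epsilon$ is polylogarithmic.

\begin{thm}\label{thm:four}
There is $c>0$ such that for all $0<\epsilon<c$ and $n>1/c$, any adaptive two-sided $\epsilon$-test for submodularity of $[n]^4$-arrays makes $\Omega\big(\min\{\sqrt{n},\, 2^{c\epsilon^{-1/4}}\}\big)$ queries.
\end{thm}

Hence the $\mathrm{poly}(\log n, 1/\epsilon)$ bound of \cite{PRR} does not extend to any dimension $d \geq 4$.

\begin{cor}\label{cor:others}
Theorems \ref{thm:main} and \ref{thm:four} also hold for $L^\natural$-convexity and for diminishing returns.
\end{cor}

\subsection{Proof ideas and techniques}
\paragraph{Simulating linear systems}
Consider finitely many functions on $[n]^m$, each allowed to depend only on a prescribed set of coordinates. Suppose that their values must satisfy a fixed list of linear inequalities at every point. We reduce testing any such system to testing submodularity in dimension $m+2$.

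Over each point of $[n]^m$ we place a small matrix whose entries are linear combinations of the function values. The unit squares of this matrix copy values between rows and check the inequalities. This works only if certain entries, and certain differences of entries, cannot be altered. The other $m$ coordinates guarantee that. Any alteration of these quantities is a supermodular or a monotone function on $[n]^m$, and such a function can be sparse only if it is supported on a few hyperplanes. Theorem \ref{thm:four} follows by simulating a hidden matching between the two coordinates of $[n]^2$.

\paragraph{Embedding a code}
For Theorem \ref{thm:main} we simulate an expander code over the reals with $\Theta(n^{m-1})$ symbols, each stored on an axis-parallel line. Symbols travel to their checks by passing from one line to another at designated crossing points. A negative instance violates $O(n)$ random checks. Fewer violations would not do, because a repair can afford to discard a constant fraction of the hyperplanes. A test with $q$ queries learns about only $O(q)$ checks, so it needs $\Omega(n^{m-2}) = \Omega(n^{d-4})$ queries.

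\paragraph{Protecting the crossing points}
The inequalities are the same at all points, so the designated crossings must be marked by the input itself. We mark them as the zeros of sums of squares of affine forms. Such a square is a sum of functions of two coordinates. The difficulty is that a repair might switch off the crossings near each violation by changing just $O(n)$ of the $\Theta(n^2)$ values of these functions. We add inequalities which confine every sparse change to a small set taken from a family of only $2^{O(n)}$ sets. A union bound then shows that no repair can reach all of the random violations.

\subsection{Other related work}
\paragraph{Lower bounds on the hypercube}
Two special coordinates, together with slices on which the function is linear so that repairs must spread, were used by Seshadhri and Vondr\'ak \cite{SV}. Palit and Yoshida \cite{PY} build on this skeleton. They absorb unwanted constraints with large quadratic and linear terms, and hide violations at pairs with equal random addresses. Our simulation uses the same kind of skeleton and correction terms, and the hidden matching in Section \ref{sec:four} is analogous to their addresses.

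\paragraph{Codes that are hard to test}
Ben-Sasson, Harsha and Raskhodnikova \cite{BHR} showed that expansion can make a code with sparse checks hard to test, because a word violating a single check looks like a codeword. We follow this idea. Our code is a real-valued variant of the codes of Tanner \cite{Tanner} and of Sipser and Spielman \cite{SS}. The protection of the crossing points is a self-correction argument in the spirit of \cite{BLR}.

\paragraph{Convexity and other distances}
Belovs, Blais and Bommireddi \cite{BBB} proved polynomial lower bounds for \emph{non-adaptive} tests of ordinary convexity on $[n]^d$. Under $\ell_p$ distances, submodularity of bounded functions on the hypercube is testable with a constant number of queries \cite{BB}.

\subsection{Discussion}
\paragraph{Low dimensions and the exact exponent}
We do not settle the case $d=3$, nor the case $d=4$ with constant $\epsilon$. For $d \geq 5$, the exponent may still be anywhere between $d-4$ and $d-1$.

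\paragraph{Small alphabets}
The integers in the proof of Theorem \ref{thm:main} are very large, and $\epsilon(d)$ is very small. We have not tried to optimize either. It would be interesting to know whether the theorem holds for alphabets of size $n^{O(d)}$.

\subsection{Property testing notation}\label{subsec:notation}
An $[n]^d$-array is \emph{$\epsilon$-far} from a property if it differs in at least $\epsilon n^d$ entries from every real array with the property. An \emph{$\epsilon$-test} accepts arrays with the property and rejects $\epsilon$-far arrays, each with probability at least $2/3$. It is \emph{one-sided} if it never rejects an array with the property, and \emph{non-adaptive} if its queries do not depend on earlier answers. We assume neither.

\emph{Monotone} means non-decreasing in every coordinate, and a \emph{box} is a product of arbitrary subsets of $[n]$. We use two standard facts. An array is supermodular if and only if, for every coordinate $i$ and all $a<b$, its restriction to $x_i=b$ minus its restriction to $x_i=a$ is monotone. Also, supermodularity is preserved by composing each coordinate with a non-decreasing map.

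\paragraph{Organization}
Section \ref{sec:simulation} proves the simulation theorem. Section \ref{sec:four} uses it to prove Theorem \ref{thm:four}, as a warm-up. Section \ref{sec:code} constructs the code, Section \ref{sec:control} protects the crossing points, and Section \ref{sec:main} proves Theorem \ref{thm:main} and Corollary \ref{cor:others}. From now on, $n$ is the width of the simulated system and $N$ is the width of the tested array.

\section{Simulating linear systems}\label{sec:simulation}

\begin{definition}[System]
An \emph{$m$-dimensional system} $\cS$ consists of variables $1,\dots,T$, a \emph{scope} $S_t \subseteq [m]$ for each variable $t$, and a list of nonzero linear forms $L \colon \R^T \to \R$ with integer coefficients. Its \emph{size} $|\cS|$ is $T$ plus the sum of the absolute values of all coefficients.

An \emph{assignment} on a box $G = G_1 \times \dots \times G_m \subseteq [n]^m$ is a tuple $u$ of functions $u_t \colon \prod_{i \in S_t} G_i \to \R$. We also view $u_t$ as a function on $G$, and write $u(p) = (u_1(p),\dots,u_T(p))$. The assignment is \emph{feasible} if $L(u(p)) \geq 0$ for every form $L$ and every $p \in G$.
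\end{definition}

\begin{definition}[Repair]
Let $u$ be an assignment on $[n]^m$. A \emph{$\theta$-repair} of $u$ is a feasible assignment $u'$ on a box $G$ such that $|G_i| \geq (1-\theta)n$ for all $i$, and each $u'_t$ differs from $u_t$ in at most $\theta n^{|S_t|}$ elements of $\prod_{i \in S_t} G_i$.
\end{definition}

\begin{thm}[Simulation]\label{thm:simulation}
For every $m \geq 2$ there is $c_m>0$ such that the following holds. Let $\cS$ be an $m$-dimensional system, let $U$ be a finite set of integer assignments on $[n]^m$, and let $N \geq \max\{n, |\cS|/c_m\}$. Then there are integer $[N]^{m+2}$-arrays $A_u$, for $u \in U$, with these properties.
\begin{enumerate}
\item For every location $x$ there is $p \in [n]^m$ such that $A_u(x)$ is determined by $u(p)$.
\item If $u$ is feasible, then $A_u$ is submodular.
\item If $0<\theta \leq 1$ and $u$ has no $\theta$-repair, then $A_u$ is $(c_m \theta^m/|\cS|^2)$-far from submodularity.
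\end{enumerate}
\end{thm}

The source of rigidity in the construction is the following lemma.

\begin{lem}\label{lem:rigid}
Let $m \geq 2$ and $0<\eta \leq 1/6$, and let $Z \subseteq [n]^m$ satisfy $|Z| < (\eta n)^m/2$. There is a box $G$ with all $|G_i| \geq (1-3\eta)n$ such that every monotone or supermodular $g \colon [n]^m \to \R$ that vanishes outside $Z$ also vanishes on $G$.
\end{lem}
\begin{proof}
Call $a \in [n]$ \emph{central} if $\min\{a, n+1-a\} \geq \eta n$. A monotone function on $[n]^k$ with fewer than $(\eta n)^k$ nonzero values vanishes at every point whose coordinates are all central. Indeed, it has a zero below that point and a zero above it.

Let $G_i$ consist of the central $a$ for which the hyperplane $p_i=a$ contains fewer than $(\eta n)^{m-1}/2$ points of $Z$. Then $|G_i| \geq (1-3\eta)n$, and the monotone case follows. Now let $g$ be supermodular and take $a<b$ in $G_i$. The difference between the restrictions of $g$ to $p_i=b$ and to $p_i=a$ is monotone and has fewer than $(\eta n)^{m-1}$ nonzero values. So it vanishes on $\prod_{l \neq i} G_l$. It follows that $g$ is constant on $G$, and the constant is zero because $|G|>|Z|$.
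\end{proof}

\subsection{The construction}
\paragraph{Normal form}
We may assume that all coefficients lie in $\{0,\pm1\}$ and that every $u_t$ is supermodular on $[n]^m$, for all $u \in U$. To achieve the first condition, replace a term with coefficient $\pm k$ by $k$ new copies of the variable, each tied to the original by two inequalities. To achieve the second, replace each variable by the difference of two variables with the same scope. Assign them $u_t+h_t$ and $h_t$, where $h_t$ is a large multiple of $\sum_{i<j \in S_t} p_ip_j$. These steps preserve feasibility and increase the size by a constant factor. A $(\theta/2)$-repair of the new assignment gives a $\theta$-repair of the old one. Here and below, all large constants are integers chosen once for the whole of $U$.

Let $S_0=[m]$. Let $u_0$ be a multiple of $\sum_{i<j} p_ip_j$ so large that $u_0 + \sum_{t \geq 1} \lambda_t u_t$ is supermodular whenever all $|\lambda_t| \leq 2$.

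\paragraph{The table}
We define a table whose columns are, from left to right,
\[
\sa_0, \sbb_0, \quad \sa_1,\sbb_1,\scc_1,\sd_1, \quad \dots, \quad \sa_T,\sbb_T,\scc_T,\sd_T, \quad \sz, \quad \scc_0,\sd_0.
\]
It has four kinds of rows, shown below. A dot denotes a \emph{blank} cell, whose value is zero.
\[
\begin{array}{l|cc|cccc|c|cc}
 & \sa_0 & \sbb_0 & \sa_t & \sbb_t & \scc_t & \sd_t & \sz & \scc_0 & \sd_0 \\ \hline
\text{outer} & u_0 & \cdot & \cdot & \cdot & \cdot & \cdot & \cdot & \cdot & -u_0 \\
\text{inner} & u_0 & -u_0 & u_t & \cdot & \cdot & -u_t & \cdot & u_0 & -u_0 \\
\text{full} & u_0 & -u_0 & u_t & -u_t & u_t & -u_t & 0 & u_0 & -u_0 \\
L\text{-row} & u_0 & \cdot & u_t & (-u_t) & (u_t) & -u_t & -L(u) & \cdot & -u_0
\end{array}
\]
In the $L$-row, the cell $\sbb_t$ is blank unless the coefficient of $t$ in $L$ is $-1$, and the cell $\scc_t$ is blank unless it is $+1$. If the forms are $L_1,\dots,L_k$, then the rows, in increasing order, are
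\[
\text{outer},\ \text{inner},\ \text{full},\ L_1,\ \text{full},\ L_2,\ \dots,\ \text{full},\ L_k,\ \text{full},\ \text{inner},\ \text{outer}.
\]
Let $\phi(i,j,p)$ be the value at $p$ of the cell in row $i$ and column $j$. We need three more notions.
\begin{itemize}
\item The \emph{scope} $S(i,j)$ of a blank cell is empty. The scope of any other cell is $S_t$ in the four columns with index $t \geq 0$, and $[m]$ in column $\sz$.
\item The pair of cells $(i,j),(i+1,j)$ is \emph{tight} if neither is blank, except when the column is $\sz$ and row $i+1$ is an $L$-row. All other such pairs are \emph{loose}.
\item A position $(i,j)$, where $j \geq 0$, is \emph{pinned} if the first $j$ cells of row $i$ cancel formally. In particular, both ends of every row are pinned.
\end{itemize}

\paragraph{The array}
Let $\nu(i,j)$ be the number of loose pairs in column $j$ within rows $1,\dots,i$. For large constants $M_1,M_2,M_3$, chosen in this order, put
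\[
\beta(i,j,p) = M_1 \sum_{l \in S(i,j)} p_l + M_2\, \nu(i,j), \qquad
f(i,j,p) = M_3\, i \sum_{l=1}^m p_l + \sum_{j'=1}^{j} (\phi+\beta)(i,j',p).
\]
Then $f$ is a $k_1 \times k_2 \times n \times \dots \times n$ array with $k_1,k_2 = O(|\cS|)$. For each side, of length $k$ say, fix a non-decreasing map from $[N]$ onto it whose fibers have size at least $N/(2k)$. Define $A_u$ as the composition of $-f$ with these maps.

\subsection{Proof of Theorem \ref{thm:simulation}}
The first property is clear from the construction.

\paragraph{Feasible assignments}
Suppose that $u$ is feasible. We check that $f$ is supermodular on the four kinds of unit squares.
\begin{itemize}
\item \emph{Two coordinates of $p$.} Every prefix sum of a row of the table is $0$, some $u_t$, or of the form $u_0+\sum \lambda_t u_t$ with all $|\lambda_t| \leq 2$. These are supermodular, and $f(i,j,\cdot)$ differs from a prefix sum by an affine function.
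\item \emph{The coordinate $j$ and a coordinate of $p$.} The function $\phi(i,j,\cdot)$ depends only on the coordinates in $S(i,j)$. So $(\phi+\beta)(i,j,\cdot)$ is monotone for large $M_1$.
\item \emph{The coordinates $i$ and $j$.} We need $(\phi+\beta)(i,j,p) \leq (\phi+\beta)(i+1,j,p)$. For a loose pair this holds for large $M_2$. For a tight pair the two values of $\beta$ agree. So do the values of $\phi$, except in column $\sz$, where the inequality reads $-L(u(p)) \leq 0$.
\item \emph{The coordinate $i$ and a coordinate of $p$.} The function $f(i+1,j,\cdot)-f(i,j,\cdot)$ is monotone for large $M_3$.
\end{itemize}

\paragraph{Extracting a repair}
Let $\eta=\theta/6$ and $\epsilon = \eta^m/(2^{m+3}k_1k_2)$. Suppose that a submodular array $A'$ differs from $A_u$ in fewer than $\epsilon N^{m+2}$ entries. We construct a $(\theta/2)$-repair of the assignment in normal form, which proves the third property.

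Restrict $-A'$ to a box obtained by choosing a random element from each fiber of each side. Each entry survives with probability at most $2^{m+2}k_1k_2n^m/N^{m+2}$. Hence some supermodular $f'$ differs from $f$ in fewer than $(\eta n)^m/2$ entries. Let $Z$ be the set of $p$ with $f'(\cdot,\cdot,p) \neq f(\cdot,\cdot,p)$, and take $G$ from Lemma \ref{lem:rigid}. Define a new table by
\[
\phi'(i,j,p) = f'(i,j,p)-f'(i,j-1,p)-\beta(i,j,p).
\]
It agrees with $\phi$ when $p \notin Z$, and it has the following properties.
\begin{enumerate}
\item[(a)] $\phi'(i,j,\cdot)$ is non-decreasing in every coordinate outside $S(i,j)$.
\item[(b)] $\phi'(i,j,p) \leq \phi'(i+1,j,p)$ for every tight pair.
\item[(c)] For $p \in G$, we have $\phi'=0$ in every blank cell.
\item[(d)] For $p \in G$, the values of $\phi'$ between two pinned positions of a row sum to zero.
\end{enumerate}
Indeed, (a) and (b) follow from the supermodularity of $f'$. In a blank cell, $\phi'$ is monotone and vanishes outside $Z$, which gives (c). At a pinned position $f(i,j,\cdot)$ is affine. So $(f'-f)(i,j,\cdot)$ is supermodular and therefore vanishes on $G$, which gives (d).

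Fix $p \in G$. By (c) and (d), the values in columns $\sa_0$ and $\sd_0$ sum to zero in both outer rows. By (b), both values are non-decreasing from row to row. So both are constant, and they cancel in every row. For $t \geq 1$, the same argument applies to $\sa_t$ and $\sd_t$ between the two inner rows. Denote the constant values of these columns by $u'_t(p)$ and $-u'_t(p)$.

In a full row, (d) now shows that $\sbb_t$, $\scc_t$ and $\sz$ have the values $-u'_t(p)$, $u'_t(p)$ and $0$. A non-blank cell $\sbb_t$ or $\scc_t$ of an $L$-row forms tight pairs with the full rows on both sides. By (b), it has the same value as in those rows. The $L$-row sums to zero, so its value in column $\sz$ is $-L(u'(p))$. Comparing with the next row, (b) gives $L(u'(p)) \geq 0$.

By (a), both $u'_t$ and $-u'_t$ are non-decreasing on $G$ in each coordinate outside $S_t$. Thus $u'_t$ depends only on the coordinates in $S_t$, and $u'$ is a feasible assignment on $G$. Finally, every element of $\prod_{i \in S_t} G_i$ where $u'_t \neq u_t$ accounts for at least $(n/2)^{m-|S_t|}$ points of $Z$. So there are at most $(2\eta)^m n^{|S_t|} \leq (\theta/2) n^{|S_t|}$ such elements. \qed

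\section{A lower bound in four dimensions}\label{sec:four}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Let $n=2^\ell$. Consider the two-dimensional system with variables $v_0$ and $\alpha_i, \bar\alpha_i$ of scope $\{1\}$, variables $v_\ell$ and $\beta_i,\bar\beta_i$ of scope $\{2\}$, where $i \in [\ell]$, and variables $v_1,\dots,v_{\ell-1}$ of scope $\{1,2\}$. Its inequalities are
\begin{equation}\label{eq:chain}
\pm(v_i-v_{i-1}) \leq \alpha_i+\beta_i, \qquad \pm(v_i-v_{i-1}) \leq \bar\alpha_i+\bar\beta_i \qquad (i \in [\ell]).
\end{equation}
Its size is $O(\ell)$.

For $b \in \{0,1\}$ we define a random assignment. Choose independent uniform bijections $\alpha,\beta \colon [n] \to \{0,1\}^\ell$, whose values we call \emph{addresses}, and a uniform function $\chi \colon \{0,1\}^\ell \to \{0,1\}$. Let $\alpha_i(x)$ and $\beta_i(y)$ be the $i$-th bits of $\alpha(x)$ and $\beta(y)$, and let $\bar\alpha_i=1-\alpha_i$ and $\bar\beta_i=1-\beta_i$. Set $v_0(x)=\chi(\alpha(x))$ and $v_\ell(y)=\chi(\beta(y)) \oplus b$. For $0<i<\ell$, let $v_i(x,y)$ equal $v_0(x)$ if $\alpha(x)$ and $\beta(y)$ agree in their first $i$ bits, and $v_\ell(y)$ otherwise.

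If $b=0$, the assignment is feasible. Indeed, $v_i$ can differ from $v_{i-1}$ only at the first bit where the addresses disagree, and there both right-hand sides in \eqref{eq:chain} equal $1$.

Let $b=1$, and consider one of the $n$ disjoint pairs $(x,y)$ with equal addresses. For each $i$, one of the right-hand sides is zero, and yet $v_0(x) \neq v_\ell(y)$. So a repair must discard $x$ or $y$, or change a variable with a singleton scope at $x$ or at $y$. A $\theta$-repair can do this for at most $(4\ell+4)\theta n$ pairs. Hence there is no $\frac{1}{9\ell}$-repair. By Theorem \ref{thm:simulation}, the corresponding $[N]^4$-array is $(c'/\ell^4)$-far from submodularity, for an absolute constant $c'>0$.

A query to the array can be answered from $\alpha(x),v_0(x),\beta(y),v_\ell(y)$ for a single pair $(x,y)$. Until some address is revealed on both sides, this information has the same distribution for $b=0$ and $b=1$. In the course of $q$ queries, each newly revealed address is uniform among at least $n-q$ possibilities. At most $q$ of these have appeared on the other side. So a collision has probability at most $2q^2/(n-q)$, which is at most $1/6$ for $q \leq \sqrt n/4$. A test therefore needs more than $\sqrt{n}/4$ queries. It remains to take $\ell = \lfloor \min\{\log_2 N, (c'/\epsilon)^{1/4}\} \rfloor$.
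\end{proof}

\section{The code}\label{sec:code}
For the rest of the paper, fix $m \geq 3$ and put $r=m-1$. Implicit constants depend only on $m$. Let $n=s^2$, and identify $[n]$ with the group $\Gamma=\Z_s^2$ by any bijection.

We use the expander of Margulis and of Gabber and Galil \cite{GG}, as stated in \cite[Construction 8.1 and Theorem 8.2]{HLW}. Consider the four permutations of $\Gamma$ that send $(\xi,\zeta)$ to
\[
(\xi+2\zeta,\ \zeta), \quad (\xi+2\zeta+1,\ \zeta), \quad (\xi,\ \zeta+2\xi), \quad (\xi,\ \zeta+2\xi+1),
\]
together with their inverses. For every $s$, the average of the eight permutation matrices has norm at most $5\sqrt2/8$ on functions of mean zero.

A \emph{word} is a composition of $30$ of these maps. Words are affine maps with bounded integer coefficients, and the inverse of a word is a word. Let $X=\Gamma^r$ and $D=8^{30r}$. Let $\tau_1,\dots,\tau_D$ list, with multiplicity, all $r$-tuples of words, acting on $X$ coordinatewise. Form a directed multigraph on $X$ with an edge $(j,x)$ from $x$ to $\tau_j x$, for all $j \in [D]$ and $x \in X$.

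The normalized adjacency matrix of this graph is a tensor power of the $30$th power of the matrix above. Its norm on functions of mean zero is thus at most $(5\sqrt2/8)^{30}<1/40$. Consequently, the number $e(S)$ of edges inside a set $S$ satisfies
\begin{equation}\label{eq:sparse}
e(S) \leq D|S|\left(\frac{1}{40}+\frac{|S|}{|X|}\right) \leq \frac{D|S|}{20} \qquad \text{whenever } |S| \leq \frac{|X|}{40}.
\end{equation}

\begin{definition}[Closure]
The \emph{closure} $\cl(B)$ of $B \subseteq X$ is obtained from $B$ by repeatedly adding a vertex that is joined to the current set by at least $D/4$ edges, in either direction, until no such vertex remains.
\end{definition}

\begin{lem}\label{lem:closure}
If $|B| \leq |X|/80$, then $|\cl(B)| \leq 2|B|$.
\end{lem}
\begin{proof}
The empty set is its own closure. If $B \neq \emptyset$ and the process makes $|B|$ steps, it reaches a set of size $2|B|$ containing at least $D|B|/4$ edges. This contradicts \eqref{eq:sparse}.
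\end{proof}

Let $\rho=D/2$, and for $0 \leq j \leq 2D$ let $a_j=(1,j,\dots,j^{\rho-1}) \in \Z^\rho$. Any $\rho$ of these vectors are linearly independent. Hence we can fix an integer $K$, depending only on $D$, such that
\begin{equation}\label{eq:dominant}
K \Big\| \sum_{j=1}^D \lambda_j a_j \Big\|_\infty > D(2D)^\rho\, \|\lambda\|_\infty
\end{equation}
for every nonzero $\lambda \in \R^D$ with at most $\rho$ nonzero entries. For a function $g \colon [D] \times X \to \R$ on the edges, define $Hg \colon X \to \R^\rho$ by
\[
Hg(x) = K\sum_{j=1}^D g(j,x)\, a_j + \sum_{j=1}^D g(j,\tau_j^{-1}x)\, a_{D+j}.
\]
Our code is the kernel of $H$. The next lemma says that a sparse change cannot fix violations in the direction $a_0$, except near a set $B$ where the checks are ignored.

\begin{lem}\label{lem:far}
Suppose that $g$ has at most $|X|/80$ nonzero values, and that $Hg(x)$ is a multiple of $a_0$ for all $x \notin B$. Then $Hg(x)=0$ for all $x \notin \cl(B)$.
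\end{lem}
\begin{proof}
Let $S$ be the set of vertices outside $\cl(B)$ that are incident to an edge where $g \neq 0$. Then $|S| \leq |X|/40$. Each $x \in S$ gives a nontrivial linear relation among $a_0,\dots,a_{2D}$, which must have more than $\rho$ nonzero coefficients. So $g$ is nonzero on at least $D/2$ of the edges at $x$, counting loops twice. Fewer than $D/4$ of these lead to $\cl(B)$, and the others lie inside $S$. Thus $e(S) \geq D|S|/8$, and \eqref{eq:sparse} forces $S=\emptyset$.
\end{proof}

The following lemma will show that violations outside $\cl(B)$ are invisible from $B$.

\begin{lem}\label{lem:hide}
Let $B \subseteq X$, and let $b \colon X \to \mathbb{Q}^\rho$ vanish on $\cl(B)$. Then $Hg=b$ for some rational $g$ that vanishes on all edges incident to $\cl(B)$.
\end{lem}
\begin{proof}
Every $x \notin \cl(B)$ has more than $3D/4$ outgoing edges that end outside $\cl(B)$. Choose $\rho$ of them. Then $H$ maps the space of functions supported on the chosen edges to the space of functions $X \to \R^\rho$ vanishing on $\cl(B)$. The two spaces have the same dimension and $H$ has integer entries, so it suffices to prove injectivity. Let $g \neq 0$ be supported on the chosen edges, and let $(j,x)$ maximize $|g|$. By \eqref{eq:dominant}, the first term of $Hg(x)$ has a larger norm than the second. Hence $Hg(x) \neq 0$.
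\end{proof}

\section{Protecting the crossing points}\label{sec:control}
Write an element $x \in \Gamma$ as a pair of \emph{digits} $x^1,x^2 \in \{0,\dots,s-1\}$. Let $C_0 \geq 1$ be an integer bound on the coefficients of all words, and let $C_1=(2m+1)C_0$. An \emph{expression} is a function of $p \in \Gamma^m$ of the form
\[
\sigma(p) = \sum_{i \in [m]} \sum_{a \in [2]} c_{ia}\, p_i^a + c + c's,
\]
with integer coefficients $|c_{ia}|,|c| \leq C_0$ and $|c'| \leq C_1$. Here the superscript $a$ selects a digit, and the sum is evaluated in $\Z$. There are $O(1)$ expressions. If $c'=0$ then $|\sigma(p)| \leq C_1 s$. So whenever such an expression vanishes modulo $s$ at $p$, a suitable choice of $c'$ makes it vanish at $p$ over $\Z$.

\begin{definition}[Control system]
The \emph{control system} has a variable $w_{ij}^{ab}$ of scope $\{i,j\}$ for all $i<j$ and $a,b \in [2]$. It also has a variable $e_{\sigma,i}$ of scope $\{i\}$ for every expression $\sigma$ and every $i$. Its inequalities are $Q_\sigma \geq 0$ for all $\sigma$, where
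\[
Q_\sigma = 2\sum_{i<j}\sum_{a,b} c_{ia}c_{jb}\, w_{ij}^{ab} + \sum_i e_{\sigma,i}.
\]
For a positive integer $\Lambda$, the \emph{intended assignment} sets $w_{ij}^{ab}(p)=\Lambda p_i^a p_j^b$. It distributes the remaining terms of $\Lambda\sigma(p)^2$, each of which involves at most one coordinate, among the $e_{\sigma,i}$. Thus it satisfies $Q_\sigma(p)=\Lambda\sigma(p)^2$.
\end{definition}

A \emph{$\gamma$-cover} is a collection $E$ of sets $E_{ij} \subseteq \Gamma^2$, for $i<j$, each of size at most $\gamma n^2$. A point $p$ is \emph{covered} by $E$ if $(p_i,p_j) \in E_{ij}$ for some $i<j$. The important feature of the next lemma is the small number of covers.

\begin{lem}\label{lem:control}
For every $\gamma>0$ there is $\theta=\theta(\gamma,m)>0$ such that, for all $n=s^2$, there is a family $\cE$ of at most $2^{(m+1)n}$ $\gamma$-covers with the following property. For every $\Lambda$ and every $\theta$-repair of the intended assignment, there is $E \in \cE$ such that at every point not covered by $E$, the repair is defined and agrees with the intended assignment.
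\end{lem}
\begin{proof}
Let $\delta=\sqrt\theta$, and fix a $\theta$-repair on a box $G$. Call a pair $(x,y) \in G_i \times G_j$ \emph{changed} if some variable of scope $\{i,j\}$ differs there from its intended value. For each $i \neq j$ there are at most $4\theta n^2$ changed pairs. Remove from each $G_i$ the elements where some $e_{\sigma,i}$ is not as intended. Remove also the elements that lie in more than $\delta n$ changed pairs with some coordinate $j$. We keep the name $G$ for the smaller box, which satisfies $|\Gamma \setminus G_i|=O(\delta n)$ for all $i$.

\paragraph{Witnesses}
Let $(x,y) \in G_i \times G_j$ with $i<j$, and fix a third coordinate $k$. Choose $a,b \in [2]$ and a sign, and put
\begin{equation}\label{eq:kappa}
\kappa = -(x^a \pm y^b) \in \Z_s.
\end{equation}
Consider the \emph{row} $R_\kappa=\{z \in \Gamma : z^1 \equiv \kappa\}$ and the \emph{diagonal} $\Delta_\kappa=\{z \in \Gamma : z^1+z^2 \equiv \kappa\}$. Each has $s$ elements. A \emph{witness} for this choice is an element $z \in G_k \cap (R_\kappa \cup \Delta_\kappa)$ such that neither $(x,z)$ nor $(y,z)$ is changed.

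Given a witness, take $p \in G$ with $(p_i,p_j,p_k)=(x,y,z)$. For a suitable $c'$, one of the expressions
\[
p_i^a \pm p_j^b + p_k^1 + c's, \qquad p_i^a \pm p_j^b + p_k^1 + p_k^2 + c's
\]
vanishes at $p$. Call it $\sigma$. The intended value of $Q_\sigma(p)$ is zero, and the only term of $Q_\sigma(p)$ that can differ in the repair is $\pm 2w_{ij}^{ab}(x,y)$. So this term has not decreased. Using both signs, we conclude that \emph{if all eight choices in \eqref{eq:kappa} have witnesses, then $(x,y)$ is not changed.}

\paragraph{Witnesses in rows}
For $x \in G_i$, let $F_i(x)$ be the set of $\kappa$ such that, for some $k \neq i$, at least half of the elements $z \in R_\kappa$ lie outside $G_k$ or form a changed pair with $x$. The rows partition $\Gamma$, so $|F_i(x)|=O(\delta s)$. Let
\[
Y_i(x) = \{ \pm\kappa \pm x^a \ :\ \kappa \in F_i(x),\ a \in [2] \} \subseteq \Z_s,
\]
with independent signs. Then $|Y_i(x)|=O(\delta s)$ as well. If $\kappa \notin F_i(x) \cup F_j(y)$, then $R_\kappa$ contains a witness. So for a changed pair, one of the values \eqref{eq:kappa} lies in $F_i(x) \cup F_j(y)$. It follows that for all $i \neq j$ and every changed pair $(x,y) \in G_i \times G_j$,
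\begin{equation}\label{eq:digits}
\text{a digit of $y$ lies in $Y_i(x)$, or a digit of $x$ lies in $Y_j(y)$.}
\end{equation}

\paragraph{Witnesses in diagonals}
Call $(\xi,\kappa) \in \Z_s^2$ \emph{heavy} if, for some $k$, at least $s/5$ elements $z \in \Delta_\kappa$ satisfy $z \notin G_k$ or $\xi \in Y_k(z)$. For each $k$, this condition on $z$ holds for $O(\delta sn)$ pairs $(\xi,z)$. The diagonals partition $\Gamma$, so there are $O(\delta n)$ heavy pairs.

Put $(x,y)$ in $E_{ij}$ if $(x,y) \notin G_i \times G_j$, or if $(\xi,\kappa)$ is heavy for one of the four digits $\xi$ of $x$ and $y$ and one of the eight values $\kappa$ in \eqref{eq:kappa}. For uniform $(x,y)$, each of these $32$ pairs $(\xi,\kappa)$ is uniform in $\Z_s^2$. Hence $|E_{ij}|=O(\delta n^2)$, and $E$ is a $\gamma$-cover for small $\theta$.

Suppose that $(x,y) \notin E_{ij}$, and consider one of the eight diagonals $\Delta_\kappa$. Fewer than $4s/5$ of its elements $z$ lie outside $G_k$ or have a digit of $x$ or $y$ in $Y_k(z)$. On a diagonal, each digit takes each value exactly once. So only $O(\delta s)$ of its elements have a digit in $Y_i(x) \cup Y_j(y)$. For small $\theta$ some element is of neither kind, and by \eqref{eq:digits} it is a witness. Thus $(x,y)$ is not changed.

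A point not covered by $E$ therefore lies in $G$, and all variables have their intended values there. Finally, $E$ is determined by $G_1,\dots,G_m$ and the set of heavy pairs, which are $m+1$ subsets of sets of size $n$. Let $\cE$ consist of all $\gamma$-covers obtained from such data.
\end{proof}

\section{The main lower bound}\label{sec:main}

\subsection{The system}
For $i \in [r]$ and a word $\pi$, define the sets of crossing points
\[
J = \Big\{p \in \Gamma^m : \sum_{l} p_l = 0\Big\}, \qquad
J_{i,\pi} = \Big\{p \in \Gamma^m : \pi(p_i)+\sum_{l \neq i} p_l = 0\Big\}.
\]
Each of these sets meets every axis-parallel line exactly once. Since $m \geq 3$, any two coordinates of a uniform point in such a set are independent and uniform.

Each set is also the common zero set, modulo $s$, of two expressions $\sigma_1,\sigma_2$ with $c'=0$. A \emph{gate} between variables $v$ and $v'$ on this set is the list of inequalities
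\[
\pm(v-v') \leq Q_{\sigma_1+c_1s}+Q_{\sigma_2+c_2s} \qquad (|c_1|,|c_2| \leq C_1).
\]
Suppose that the control variables have their intended values at $p$. If $p$ is in the set, then the gate holds at $p$ exactly when $v(p)=v'(p)$. Otherwise, it holds whenever $|v(p)-v'(p)| \leq \Lambda$.

Our system $\cS$ extends the control system. Write $\tau_j^{-1}=(\pi_{j,1},\dots,\pi_{j,r})$. For each $j \in [D]$, add variables $v_{j,0},\dots,v_{j,r}$ of scope $[r]$, which are thus functions on $X$. For each $j \in [D]$ and $i \in [r]$, add a variable $y_{j,i}$ of scope $[m] \setminus \{i\}$. The new constraints are as follows.
\begin{description}
\item[Transport] For all $j$ and $i$, there is a gate between $y_{j,i}$ and $v_{j,i-1}$ on $J$, and a gate between $y_{j,i}$ and $v_{j,i}$ on $J_{i,\pi_{j,i}}$.
\item[Check] We require $K\sum_j v_{j,0}\,a_j+\sum_j v_{j,r}\,a_{D+j}=0$, written as $2\rho$ inequalities.
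\end{description}
The size of $\cS$ is $O(1)$.

For $p \in J_{i,\pi_{j,i}}$, let $\tilde p \in J$ be obtained from $p$ by applying $\pi_{j,i}$ to coordinate $i$. The variable $y_{j,i}$ has the same value at both points. So if the control variables are as intended at $p$ and $\tilde p$, the two gates imply
\begin{equation}\label{eq:transport}
v_{j,i}(p)=v_{j,i-1}(\tilde p).
\end{equation}

Given $g \colon [D] \times X \to \Z$ with $2\|g\|_\infty \leq \Lambda$, we define an assignment $u^g$. The control variables take their intended values. We set
\[
v_{j,i}(x)=g\big(j,\ (\pi_{j,1}x_1,\dots,\pi_{j,i}x_i,\ x_{i+1},\dots,x_r)\big),
\]
and we let $y_{j,i}$ be the unique function with its scope that agrees with $v_{j,i-1}$ on $J$. This assignment satisfies \eqref{eq:transport}, and hence all gates. The check at a point whose first $r$ coordinates are $x$ reads $Hg(x)=0$. So $u^g$ is feasible when $Hg=0$. Moreover, $u^g(p)$ depends on the values of $g$ on at most $(2r+1)D$ edges, and these edges are determined by $p$.

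\begin{lem}\label{lem:norepair}
There is $\theta=\theta(m)>0$ such that the following holds. Let $W \subseteq X$ consist of $mn$ independent uniform samples. With probability $1-o(1)$, no assignment $u^g$ with $Hg=\lambda a_0 \mathbf{1}_W$ and $\lambda \neq 0$ has a $\theta$-repair.
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:control} with $\gamma = 1/(80m^2(2rD+1))$, and decrease $\theta$ if necessary so that $\theta \leq 1/(80D)$.

We associate with every $x \in X$ a list of $2rD+1$ points, called its \emph{route}. The first is the point of $J$ whose first $r$ coordinates are $x$. For each $j$, set $z_r=x$, and for $i=r,\dots,1$ obtain $z_{i-1}$ by applying $\pi_{j,i}$ to coordinate $i$ of $z_i$. Thus $z_0=\tau_j^{-1}x$. For each $i \in [r]$, the route contains the point $p \in J_{i,\pi_{j,i}}$ whose first $r$ coordinates are $z_i$. It also contains $\tilde p$, whose first $r$ coordinates are $z_{i-1}$.

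For $E \in \cE$, let $B_E$ be the set of $x$ whose route contains a point covered by $E$. When $x$ is uniform, each point of its route is uniform in $J$ or in some $J_{i,\pi}$, so it is covered with probability at most $m^2\gamma$. Hence $|B_E| \leq |X|/80$, and Lemma \ref{lem:closure} gives $|\cl(B_E)| \leq |X|/40$. Therefore
\[
\Pr\big[\, W \subseteq \cl(B_E) \text{ for some } E \in \cE \,\big] \leq 2^{(m+1)n} \cdot 40^{-mn} = o(1).
\]

It remains to show that this event occurs if some $u^g$ as in the statement has a $\theta$-repair. Such a repair restricts to a $\theta$-repair of the control system. Let $E$ be its cover from Lemma \ref{lem:control}. Let $g'(j,x)$ be the repaired value of $v_{j,0}(x)$ where this is defined, and $g(j,x)$ elsewhere. Then $g-g'$ has at most $D\theta|X| \leq |X|/80$ nonzero values.

Let $x \notin B_E$. Along the route of $x$, the repair is defined and the control variables are as intended. Applying \eqref{eq:transport} $r$ times, we see that the repaired value of $v_{j,r}(x)$ is $g'(j,\tau_j^{-1}x)$. The check at the first point of the route now gives $Hg'(x)=0$. Thus $H(g-g')=\lambda a_0 \mathbf{1}_W$ outside $B_E$, and Lemma \ref{lem:far} implies that $W \subseteq \cl(B_E)$.
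\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $m=d-2$. Let $N$ be large, and let $n$ be the largest square not exceeding $N$.

\paragraph{The distributions}
For all $W,B \subseteq X$ with $W \cap \cl(B)=\emptyset$, use Lemma \ref{lem:hide} to fix a function $g_{W,B}$ that vanishes on the edges leaving $B$ and satisfies $Hg_{W,B}=\lambda a_0\mathbf{1}_W$. Here $\lambda$ is a single positive integer, chosen so that all of these finitely many functions are integral. Write $g_W=g_{W,\emptyset}$, which is defined for every $W$.

Fix a basis of the lattice of integer functions in $\ker H$. Let $h$ be a combination of the basis vectors with independent uniform coefficients in $[R]$. Each difference $g_W-g_{W,B}$ belongs to this lattice. So for large enough $R$, the total variation distance between $h$ and $h+g_W-g_{W,B}$ is at most $2^{-|X|}/100$, for all such $W$ and $B$.

The positive distribution is $g=h$. The negative distribution is $g=h+g_W$, where $W$ is drawn as in Lemma \ref{lem:norepair}, independently of $h$. Both have finite support, so we can choose $\Lambda$ to be at least $2\|g\|_\infty$ for all $g$ that occur. Apply Theorem \ref{thm:simulation} to the resulting assignments $u^g$. Positive instances give submodular $[N]^d$-arrays. By Lemma \ref{lem:norepair}, negative instances give $\epsilon$-far arrays with probability $1-o(1)$, where $\epsilon=c_m\theta^m/|\cS|^2$ depends only on $d$.

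\paragraph{Analysis}
An algorithm making $q$ queries to the array can be simulated by reading at most $q'=(2r+1)Dq$ values of $g$. Suppose that $q' \leq |X|/(200mn)$, and fix the random coins of the algorithm. For $B \subseteq X$ with $|B| \leq q'$, let $\mathcal{A}_B$ be the set of $g$ on which the algorithm accepts and the set of tails of the edges that it reads is exactly $B$. These sets partition the accepted inputs. Although the algorithm is adaptive, membership in $\mathcal{A}_B$ depends only on the values of $g$ on edges leaving $B$. So whenever $W \cap \cl(B)=\emptyset$,
\[
\Pr_h[h+g_W \in \mathcal{A}_B] = \Pr_h[h+g_W-g_{W,B} \in \mathcal{A}_B] \geq \Pr_h[h \in \mathcal{A}_B]-\frac{2^{-|X|}}{100}.
\]
By Lemma \ref{lem:closure}, for each fixed $B$ the random set $W$ meets $\cl(B)$ with probability at most $2q'mn/|X| \leq 1/100$. Averaging over $W$ and summing over $B$, we obtain
\[
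\Pr[\text{a negative instance is accepted}] \geq \Pr[\text{a positive instance is accepted}]-\frac{2}{100}.
\]
The same holds after averaging over the coins. For an $\epsilon$-test, however, the left-hand side is at most $1/3+o(1)$, and positive instances are accepted with probability at least $2/3$. This is a contradiction. Hence $q=\Omega(|X|/n)=\Omega(n^{m-2})=\Omega(N^{d-4})$. \qed

\subsection{Other properties}
\begin{proof}[Proof of Corollary \ref{cor:others}]
Both properties imply submodularity. For $L^\natural$-convexity, this follows by applying the definition to $x+e^i$ and $x+e^j$. Adding a multiple of $\psi(x)=\sum_i x_i^2$ to an array does not change its distance from submodularity. It therefore suffices to show that one such multiple gives all of our finitely many positive instances the stronger property.

Let $A$ be submodular and let $M$ be large. Then $A-M\psi$ is concave along the axes, so it has diminishing returns. For $A+M\psi$, consider the inequality defining $L^\natural$-convexity. If $\|x-y\|_\infty \leq 1$, it is just the submodular inequality. Otherwise $\psi$ satisfies it strictly, so $A+M\psi$ satisfies it for large $M$.
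\end{proof}

\begin{thebibliography}{99}
\bibitem{BBB} A. Belovs, E. Blais and A. Bommireddi. Testing convexity of functions over finite domains. In \emph{Proc. SODA}, 2020.
\bibitem{BE} O. Ben-Eliezer. Testing local properties of arrays. In \emph{Proc. ITCS}, 2019. arXiv:1811.07448.
\bibitem{BHR} E. Ben-Sasson, P. Harsha and S. Raskhodnikova. Some 3CNF properties are hard to test. \emph{SIAM J. Comput.} 35, 2005.
\bibitem{BB} E. Blais and A. Bommireddi. Testing submodularity and other properties of valuation functions. In \emph{Proc. ITCS}, 2017.
\bibitem{BLR} M. Blum, M. Luby and R. Rubinfeld. Self-testing/correcting with applications to numerical problems. \emph{J. Comput. Syst. Sci.} 47, 1993.
\bibitem{BKR} R. E. Burkard, B. Klinz and R. Rudolf. Perspectives of Monge properties in optimization. \emph{Discrete Appl. Math.} 70, 1996.
\bibitem{CS} D. Chakrabarty and C. Seshadhri. Optimal bounds for monotonicity and Lipschitz testing over hypercubes and hypergrids. In \emph{Proc. STOC}, 2013.
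\bibitem{Fischer} E. Fischer. On the strength of comparisons in property testing. \emph{Inf. Comput.} 189, 2004.
\bibitem{GG} O. Gabber and Z. Galil. Explicit constructions of linear-sized superconcentrators. \emph{J. Comput. Syst. Sci.} 22, 1981.
\bibitem{GGR} O. Goldreich, S. Goldwasser and D. Ron. Property testing and its connection to learning and approximation. \emph{J. ACM} 45, 1998.
\bibitem{HLW} S. Hoory, N. Linial and A. Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.} 43, 2006.
\bibitem{Murota} K. Murota. \emph{Discrete Convex Analysis}. SIAM, 2003.
\bibitem{PY} D. Palit and Y. Yoshida. Submodularity is barely testable. arXiv:2611.02374, 2026.
\bibitem{PRR} M. Parnas, D. Ron and R. Rubinfeld. On testing convexity and submodularity. \emph{SIAM J. Comput.} 32, 2003. Preliminary version in \emph{Proc. RANDOM}, 2002.
\bibitem{RS} R. Rubinfeld and M. Sudan. Robust characterizations of polynomials with applications to program testing. \emph{SIAM J. Comput.} 25, 1996.
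\bibitem{SV} C. Seshadhri and J. Vondr\'ak. Is submodularity testable? \emph{Algorithmica} 69, 2014.
\bibitem{SS} M. Sipser and D. A. Spielman. Expander codes. \emph{IEEE Trans. Inf. Theory} 42, 1996.
\bibitem{Tanner} R. M. Tanner. A recursive approach to low complexity codes. \emph{IEEE Trans. Inf. Theory} 27, 1981.
\end{thebibliography}

\end{document}
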